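\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}

\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\cF}{{\cal F}}
\newcommand{\cI}{{\cal I}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\bx}{{\bf x}}
\newcommand{\prf}{{\noindent \bf Proof\; \; }}
\newcommand{\qed}{{\hfill $\Box$}\medskip}

\begin{document}

\title{Tensor Field Theory in Infinite Volume:\\ Mass Gap and Critical Phase}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We take the thermodynamic limit of the quartic melonic tensor field theories of rank $r\ge3$
over a group of dimension $k$, for all values of the mass and of the coupling $g>0$, and we
determine which of them can become critical. The renormalizable ones, $k(r-1)\le4$, which include
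$T^4_3$, $T^4_4$ and $T^4_5$, have no phase transition. Their correlation length is bounded
uniformly in the bare mass, by $e^{O(1)/g}$ in the asymptotically free case. Every
non-renormalizable model has a transition at weak coupling, but no macroscopic condensate ever
forms. Except for six pairs $(r,k)$ which we leave undecided, the transition leads to a phase which is
massless throughout, with a two-point function of order $|p|^{2-k(r-1)}$ at small momentum.
The existence of this phase follows from a virial inequality.
\end{abstract}

\section{Introduction}

Tensor field theories \cite{BGR} are obtained by giving a Laplacian propagator to a random tensor
with invariant interactions. Their Feynman graphs are dual to triangulations, and their quartic
melonic versions are asymptotically free when they are just renormalizable \cite{BG,RivAF}.
The \emph{tensor track} \cite{track} builds a scenario for quantum gravity on these two facts.
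The coupling, small in the ultraviolet, should grow towards the infrared until it drives a phase
transition, called \emph{geometrogenesis}, and the new phase should describe space-time.
In group field theory cosmology this phase is taken to be a condensate \cite{GOS}.

The constructive program has addressed the ultraviolet half of this scenario.
Delepouve and Rivasseau \cite{DR} built the superrenormalizable rank three model $T^4_3$ at small
coupling. The rank four model followed \cite{RVT4}, Chandra and Ferdinand treated both at arbitrary
coupling by stochastic analysis \cite{CF}, and the flow of the just renormalizable model $T^4_5$
was studied in \cite{RVT5}. These works take place on a torus of fixed size, where no phase
transition can be seen.

The infrared half has been explored through approximations. Truncations of the functional
renormalization group exhibit, in the limit of a large torus, infrared fixed points which were read
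as evidence for a transition to a condensate \cite{BBO,BMO}. In the local potential approximation
the flow is that of a vector model in dimension $r-1$, where $r$ is the rank \cite{PT}, which suggests a
Wilson--Fisher transition at rank four. Landau--Ginzburg theory has been developed around a
constant condensate \cite{MOPT}, and further fixed points were proposed at higher rank \cite{JT}.
On the other hand Lahoche and Ousmane Samary argued that, in the just renormalizable case, the
non-Gaussian fixed point of the quartic truncation is incompatible with the Ward identities
\cite{LO}. To our knowledge the existence of the transition has been neither proved nor disproved.

In this paper we decide the question for the quartic melonic models without closure constraint.
For rank $r$ and a group of dimension $k$ the answer depends on $D=k(r-1)$.
\begin{itemize}
\item The thermodynamic limit exists for all parameters and never contains a macroscopic condensate.
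\item If $D\le4$, that is if the model is renormalizable, there is no phase transition, whatever the
bare mass and the coupling. The growth of the coupling in the infrared generates a mass.
This remains true if cyclic melonic interactions of higher degree are added with positive couplings.
\item If $D>4$ there is a transition at weak coupling. For all pairs $(r,k)$ but six we show that
it leads to a \emph{critical phase}: on an open set of parameters, without any tuning, the two-point
function behaves as $|p|^{2-D}$. This includes rank four over $SU(2)$.
\end{itemize}
Hence in this class of models renormalizability and geometrogenesis exclude each other.

The volume plays the role of the large $N$ parameter, and the limit is a self-consistent Gaussian
field, as in the spherical model \cite{BK} and in Gurau's universality theorem \cite{Gurau}.
The equation for its covariance is the closed melonic equation. Versions of it were derived and
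studied in \cite{OPVW,LOR}, and a rank three model with a single interaction was solved in
\cite{Pascalie}. The equation itself is therefore not new. What we add is a proof that it governs the
functional integral at all couplings, and the analysis of its infrared behavior. The key estimate
for the critical phase is modelled on Pohozaev's non-existence argument for supercritical elliptic
equations \cite{Poh}.

Section 2 defines the model and solves the melonic equation. Section 3 states the theorems.
Section 4 contains the proofs: an entropy bound for the thermodynamic limit, two flow inequalities
for the mass gap, a contraction argument at weak coupling, and the virial bound.

\section{The Model}

\subsection{Laplacian, Action and Volume}

We fix a rank $r\ge3$ and a dimension $k\ge1$, and put
\begin{equation}
n=r-1,\qquad a=\frac k2,\qquad D=nk,\qquad \alpha=na=\frac D2 .
\end{equation}
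The symbol $O(1)$ stands for a positive constant which depends only on $r$ and $k$.

Take a compact connected Lie group of dimension $k$ with an invariant metric, and dilate it by a
factor $L$. The ultraviolet cutoff is our unit of momentum, so we keep the modes of the Laplacian
with eigenvalue at most 1. We label them by a set $I$ of cardinal $N$, and write $\epsilon$ for the
diagonal matrix of their eigenvalues $\epsilon_i$. The main example is the torus
$({\mathbb R}/L{\mathbb Z})^k$, for which $I$ is the set of momenta
$i\in(2\pi/L){\mathbb Z}^k$ with $\epsilon_i=|i|^2\le1$. By Weyl's law, as $L\to\infty$,
\begin{equation}
\nu_L\equiv\frac1N\sum_{i\in I}\delta_{\epsilon_i}\;\longrightarrow\;\nu,
\qquad d\nu(s)=a\,s^{a-1}ds\quad\hbox{on }[0,1].
\end{equation}

The field is a complex tensor $T_p$, with $p=(p_1,\dots,p_r)\in I^r$. To each color $c=1,\dots,r$
we attach the non-negative $N$ by $N$ matrix
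\begin{equation}
(M_c)_{ij}=N^{-n}\sum_{q\in I^n}T_{i,q}\,\bar T_{j,q},
\end{equation}
where $i$ and $j$ sit in position $c$ and $q$ fills the other positions. The action is
\begin{equation}\label{action}
S(T)=N^n\sum_{c=1}^r\Tr\bigl[\epsilon M_c+W(M_c)\bigr],\qquad
W(z)=\mu z+\frac g2z^2+\sum_{j=3}^J\frac{g_j}{j}z^j ,
\end{equation}
with $\mu\in{\mathbb R}$, $g>0$ and $g_j\ge0$. We call the model \emph{quartic} if all $g_j$ vanish.
We write
\begin{equation}
Z_L=\int e^{-S(T)}\prod_p\frac{d^2T_p}{\pi},
\end{equation}
and denote by $\bP$ and $\langle\cdot\rangle$ the corresponding probability measure and expectation.

On the circle, the quartic model of rank $r$ is $T^4_r$ with bare mass term $r\mu$ and bare coupling
$g/N^n$. This dependence on the volume is forced, since the melonic tadpole contains $n$ free sums
over $I$ and should have a finite, non-zero limit. The melonic four-point graphs have divergence
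degree $D-4$ per loop. The quartic model is therefore superrenormalizable for $D<4$, just
renormalizable for $D=4$ and non-renormalizable for $D>4$ \cite{BG}. The cases with $D\le4$ are
$(r,k)=(3,1),(4,1),(5,1)$ and $(3,2)$.

\subsection{The Melonic Equation}

To a non-negative function $f$ on $[0,1]$ we associate
\begin{equation}
G(s_1,\dots,s_r)=\frac1{\sum_{c=1}^rf(s_c)},\quad
R(z)=\int\frac{d\nu^n(t)}{z+\sum_{c=1}^nf(t_c)},\quad \rho(s)=R(f(s)).
\end{equation}
Thus $\rho$ is the marginal of $G$ on one color. By a solution of the melonic equation we mean a
continuous $f\ge0$ such that $\rho$ is finite and
\begin{equation}\label{mel}
f(s)=s+W'(\rho(s)),\qquad s\in[0,1].
\end{equation}

\begin{lemma}\label{lemmamel}
Equation \eqref{mel} has exactly one solution. It is strictly increasing, convex, and smooth on
$(0,1]$ with $f'\le1$. If $m\equiv f(0)$ is positive, then $f'(0)>0$, and $f\in C[0,1]$ is an
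analytic function of the coefficients of $W$ near their given values.
\end{lemma}
\prf
Let $W^*(x)=\sup_{z\ge0}\,[xz-W(z)]$. This function is convex, non-negative and $C^1$. It grows
as $x^\kappa$, where $\kappa>1$ is the exponent conjugate to the degree of $W$, and its derivative,
where positive, is the inverse of $W'$. On the non-negative functions of $L^\kappa(\nu)$ consider
\begin{equation}
\Psi(f)=r\int W^*(f(s)-s)\,d\nu-\int\log\Bigl(\sum_cf(s_c)\Bigr)d\nu^r .
\end{equation}
This functional is convex. Since $\log x\le x$, it is coercive, and it is lower semicontinuous by
Fatou's lemma. Hence it has a minimizer $f$. As $\Psi(f)<\infty$, we have $f>0$ almost everywhere.
Varying $f$ into $(1+t\chi)f$, with $\chi$ bounded, gives $(W^*)'(f-s)=\rho>0$, which is \eqref{mel}
almost everywhere.

For $z>0$ put $h(z)=z-W'(R(z))$. Since $R$ is decreasing and convex, and $W'$ is increasing and
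convex on $[0,\infty)$, the function $h$ is smooth and concave, with $h'\ge1$. We have $h(f(s))=s$
for almost every $s$. We may therefore take $f=h^{-1}$ on $(0,1]$ and extend it to $s=0$ by continuity.
By monotone convergence \eqref{mel} holds at $s=0$ as well. The properties of $f$ follow from those
of $h$. In particular $f'(0)=1/h'(m)>0$ when $m>0$.

If $\tilde f$ is another solution, symmetry between the colors gives
\begin{equation}\label{monotone}
r\int(f-\tilde f)(\rho-\tilde\rho)\,d\nu=\int(G^{-1}-\tilde G^{-1})(G-\tilde G)\,d\nu^r\le0 .
\end{equation}
By \eqref{mel} the integrand on the left is at least $g(\rho-\tilde\rho)^2$. Hence $\rho=\tilde\rho$ and
$f=\tilde f$.

Finally the map $f\mapsto f-s-W'(\rho)$ is analytic on the positive functions of $C[0,1]$, with derivative
\begin{equation}
\chi\;\mapsto\;\chi(s)+W''(\rho(s))\int G^2(s,t)\Bigl[\chi(s)+\sum_{c=1}^n\chi(t_c)\Bigr]d\nu^n(t).
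\end{equation}
This is an invertible multiplication operator plus a compact operator. It is injective, because its
pairing with $\chi/W''(\rho)$ equals
$\int\chi^2/W''(\rho)\,d\nu+r^{-1}\int G^2\,[\sum_c\chi(s_c)]^2d\nu^r$. It is therefore invertible, and
the implicit function theorem applies.
\qed

From now on $f$ is this solution. We shall use the notations
\begin{equation}
u(s)=f(s)-m,\quad w(s)=\frac s{u(s)},\quad A=rm,\quad U=\sum_{c=1}^nu(t_c),\quad
\theta=\max_{1\le c\le n}t_c .
\end{equation}
The function $w$ is the inverse of the wave function renormalization. By Lemma \ref{lemmamel}
it is non-increasing, $w\ge1$, and $w(0^+)=1/f'(0)$. Moreover
\begin{equation}\label{cube}
u(\theta)\le U\le n\,u(\theta),\qquad \nu^n(\theta\le s)=s^\alpha .
\end{equation}
Subtracting from \eqref{mel} its value at $s=0$ and dividing by $u(s)$ we get
\begin{equation}\label{sub}
w(s)=1+g\int\frac{d\nu^n}{(A+U)(A+U+u(s))}+\Lambda(u(s)),
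\end{equation}
where $\Lambda(x)=x^{-1}\sum_{j\ge3}g_j[R(m)^{j-1}-R(m+x)^{j-1}]$. By convexity of $R^{j-1}$, the
function $\Lambda$ is non-negative and non-increasing. It vanishes in the quartic model.

\section{The Thermodynamic Limit and its Phases}

We first identify the infinite volume state. We write $s_p=(\epsilon_{p_1},\dots,\epsilon_{p_r})$.
On the torus the field in direct space is $\phi(\bx)=N^{-r/2}\sum_pT_pe^{ip\cdot\bx}$, with
$\bx\in{\mathbb R}^{kr}$.

\begin{theorem}[Thermodynamic limit]\label{thmlimit}
For every potential $W$ as in \eqref{action} the following holds as $L\to\infty$.
\begin{itemize}
\item[(i)] $-N^{-r}\log Z_L$ converges to
\begin{equation}\label{free}
\cF=-\int\log G\,d\nu^r+r\int\bigl[W(\rho)-\rho W'(\rho)\bigr]d\nu .
\end{equation}
\item[(ii)] For every continuous $\chi$ on $[0,1]^r$, the sum $N^{-r}\sum_p\chi(s_p)|T_p|^2$ converges
in probability and in mean to $\int\chi G\,d\nu^r$.
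\item[(iii)] On the torus the finite dimensional distributions of $\phi$ converge to those of the
centered circular Gaussian field with covariance
\begin{equation}
\int G(|p_1|^2,\dots,|p_r|^2)\,e^{ip\cdot(\bx-\bx')}\,dp,
\end{equation}
where $dp$ is the uniform probability measure on $\{|p_c|\le1\ \hbox{for all }c\}$.
\end{itemize}
\end{theorem}

The limiting momentum distribution in (ii) is absolutely continuous. There is thus no macroscopic
condensate, even when $m=0$.

The susceptibility of the limit is $G(0)=1/(rm)$. Put $|p|^2=\sum_cs_c$. If $m>0$ we have
$G=G(0)(1-\xi^2|p|^2+\dots)$, with correlation length $\xi$ given by
\begin{equation}
\xi^2=\frac{f'(0)}{rm}.
\end{equation}
If $m=0$ we put $\xi=\infty$. By a mass gap we mean $\xi<\infty$. We also define the
\emph{running coupling} at squared momentum $s$,
\begin{equation}\label{defy}
y(s)=g\,w(s)\,s^{\alpha-2}=\frac{g\,s^{\alpha-1}}{u(s)} .
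\end{equation}
The reason for this name is that in the quartic model the chain of melonic bubbles turns $g$ into
$g/w$, the normalization of the four legs gives a factor $w^2$, and $s^{\alpha-2}$ makes the
result dimensionless. Note that $y(1)\ge g$.

\begin{theorem}[Mass gap]\label{thmgap}
Let $D\le4$. For all $\mu\in{\mathbb R}$, $g>0$ and $g_j\ge0$ we have $m>0$, and $\cF$ is analytic in
these parameters. For every $s\in(0,1]$
\begin{equation}\label{gap}
s\,\xi^2\le O(1)\bigl[1+y(s)^{-\frac2{4-D}}\bigr]\ \ \hbox{if }D<4,\qquad
s\,\xi^2\le e^{O(1)/y(s)}\ \ \hbox{if }D=4 .
\end{equation}
In particular $\sup_\mu\xi^2$ is at most $O(1)[1+g^{-2/(4-D)}]$, respectively $e^{O(1)/g}$. For the
quartic model at small $g$ these last two bounds are optimal up to the values of the constants.
\end{theorem}

The cutoff does not appear in \eqref{gap}, which relates two quantities invariant under changes of the
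units of length and of field strength. A continuum limit of these infinite volume theories can
therefore be massless only if its running coupling vanishes at all scales.

\begin{theorem}[Critical point]\label{thmpoint}
Consider the quartic model with $D>4$. For $g$ small enough there is a $\mu_c(g)$, with
$-O(1)g\le\mu_c<0$, such that for all $\mu\ge\mu_c$
\begin{equation}
\tfrac12(\mu-\mu_c)\le m\le\tfrac32(\mu-\mu_c),\qquad \tfrac12s\le u(s)\le s .
\end{equation}
For $g>4r^2$ we have $m>0$ for every $\mu$.
\end{theorem}

Hence the susceptibility of a quartic model diverges for some values of the parameters if and only if
the model is non-renormalizable. To describe what lies beyond $\mu_c$ we assume that
\begin{equation}\label{hyp}
r\ge4\ \hbox{ and }\ rk>8,\qquad\hbox{or}\qquad r=3\ \hbox{ and }\ k\ge5 .
\end{equation}
This covers all pairs with $D>4$ except $(r,k)=(6,1)$, $(7,1)$, $(8,1)$, $(4,2)$, $(3,3)$ and $(3,4)$.

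\begin{theorem}[Critical phase]\label{thmphase}
Consider the quartic model and assume \eqref{hyp}.
\begin{itemize}
\item[(i)] For every $\mu\in{\mathbb R}$ and $g>0$, either $f'(0)>0$, or $m=0$ and
\begin{equation}\label{anomalous}
\frac1{O(1)\,g\,|p|^{D-2}}\le G\le\frac{O(1)}{g\,|p|^{D-2}}\qquad\hbox{for all small enough }|p|.
\end{equation}
\item[(ii)] For every $\mu_0\in(-1,0)$ there is a $g_0>0$ such that the second alternative holds
whenever $0<g<g_0$ and $\mu_0\le\mu<\mu_c(g)$.
\end{itemize}
\end{theorem}

There are thus three possible infrared behaviors: massive, free massless ($G$ of order
$|p|^{-2}$, as at $\mu_c$), and anomalous. The last one fills an open set of parameters.
On the torus \eqref{anomalous} says that a smooth average of $\phi$ over a region of size $\ell$ has
variance of order $\ell^{-(k+2)}$. The scaling dimension $1+k/2$ of the field does not depend on the rank.

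\section{The Bounds}

\subsection{Entropy Bound}\label{secentropy}

We prove Theorem \ref{thmlimit} by comparing $\bP$ with a Gaussian measure. Constants in this
subsection may depend on $W$. We write $\rho$ also for the diagonal matrix $\rho(\epsilon)$, and define
\begin{align}
B&=\frac1N\sum_c\Tr\bigl[W(M_c)-W(\rho)-W'(\rho)(M_c-\rho)\bigr],\\
Q&=\frac1N\sum_c\Tr(M_c-\rho)^2 .
\end{align}
We have $W(z)-W(z')-W'(z')(z-z')\ge\frac g2(z-z')^2$ for $z,z'\ge0$. Summing this over pairs of eigenvalues
of $M_c$ and $\rho$, weighted by the squared overlaps of the eigenvectors, gives Klein's inequality
$B\ge\frac g2Q$. By \eqref{mel},
\begin{equation}\label{complete}
S=\sum_pG^{-1}(s_p)|T_p|^2+N^r(B+b_L),\qquad b_L=\frac rN\Tr\bigl[W(\rho)-\rho W'(\rho)\bigr].
\end{equation}

Since $G$ may be unbounded we introduce $\eta\in(0,1]$. Let $\bQ_\eta$ be the Gaussian measure with
diagonal covariance $G_\eta=(G^{-1}+\eta)^{-1}$, let $\bE_\eta$ be its expectation and $\rho_\eta$ the marginal
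of $G_\eta$. With $Y=B-\eta N^{-r}\|T\|^2$ we have
\begin{equation}\label{ratio}
Z_L=e^{-N^rb_L}\Bigl(\prod_pG_\eta(s_p)\Bigr)\,\bE_\eta e^{-N^rY},\qquad
\frac{d\bP}{d\bQ_\eta}=\frac{e^{-N^rY}}{\bE_\eta e^{-N^rY}} .
\end{equation}

\begin{lemma}\label{lemmaentropy}
There is a function $\gamma(\eta)$, tending to $0$ with $\eta$, such that for fixed $\eta$ and $L$ large
\begin{equation}\label{density}
\bigl|\log\bE_\eta e^{-N^rY}\bigr|\le\gamma(\eta)N^r,\qquad
\frac{d\bP}{d\bQ_\eta}\le e^{N^r[\gamma(\eta)-gQ/4]} .
\end{equation}
\end{lemma}
\prf
We have $N^{-r}\|T\|^2=N^{-1}\Tr M_1\le\rho(0)+\sqrt Q$, hence
\begin{equation}\label{lowerY}
Y\ge\frac g4Q-\eta\rho(0)-\frac{\eta^2}g .
\end{equation}
Wick's theorem expands $N^{-1}\bE_\eta\Tr M_c^j$ as a sum over the permutations of $j$ elements.
A permutation with $l$ cycles has $l$ free sums over $I^n$ and at most $j+1-l$ free sums over $I$. It
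contributes at most $\eta^{-j}N^{-(n-1)(j-l)}$. Since $n\ge2$ only the identity survives, and its
contribution tends to $\int\rho_\eta^j\,d\nu$. Therefore
\begin{equation}
\lim_{L\to\infty}\bE_\eta B=r\int\bigl[W(\rho_\eta)-W(\rho)-W'(\rho)(\rho_\eta-\rho)\bigr]d\nu .
\end{equation}
This tends to $0$ with $\eta$, because $\rho_\eta$ increases to the bounded function $\rho$.
By Jensen's inequality $\bE_\eta e^{-N^rY}\ge e^{-N^r\bE_\eta B}$. Together with \eqref{lowerY} this
gives both bounds.
\qed

Part (i) of the theorem follows from \eqref{ratio} and \eqref{density} by letting $L\to\infty$ and then
$\eta\to0$. The second bound in \eqref{density} gives $\langle e^{gN^rQ/4}\rangle\le e^{\gamma(\eta)N^r}$,
hence $\langle Q\rangle\to0$.

For $\delta>0$ let $T^\delta$ be obtained from $T$ by erasing the components with
$\epsilon_{p_1}\le\delta$. Then
\begin{equation}\label{nocond}
N^{-r}\|T-T^\delta\|^2=\frac1N\sum_{\epsilon_i\le\delta}(M_1)_{ii}\le\rho(0)\,\nu_L([0,\delta])+\sqrt Q .
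\end{equation}
Let $H(T)$ be a real function with Lipschitz constant $KN^{-r/2}$, where $K$ does not depend on $L$.
Under $\bQ_\eta$ the components of $T^\delta$ have variance at most $1/f(\delta)$. Gaussian
concentration \cite{Ledoux} gives
\begin{equation}
\bQ_\eta\bigl(|H(T^\delta)-\bE_\eta H(T^\delta)|>t\bigr)\le2\,e^{-f(\delta)N^rt^2/K^2}.
\end{equation}
The rate does not depend on $\eta$. As soon as $\gamma(\eta)<f(\delta)t^2/K^2$, the
$\bP$-probability of the same event tends to $0$, by \eqref{density}. By \eqref{nocond},
$H(T)-H(T^\delta)$ is small in $\bP$-probability when $\delta$ is small and $L$ is large. Hence
\begin{equation}\label{transfer}
H(T)\;\longrightarrow\;\lim_{\delta\to0}\,\lim_{\eta\to0}\,\lim_{L\to\infty}\bE_\eta H(T^\delta)
\qquad\hbox{in $\bP$-probability,}
\end{equation}
whenever the iterated limit exists.

For (ii) we may assume $\chi\ge0$, and take $H^2=N^{-r}\sum_p\chi(s_p)|T_p|^2$. The iterated limit
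is $(\int\chi G\,d\nu^r)^{1/2}$. The convergence also holds in mean since
$H^2\le\|\chi\|_\infty(\rho(0)+\sqrt Q)$.

For (iii) let $F$ be a bounded Lipschitz function of $\phi(\bx_1),\dots,\phi(\bx_l)$, and let $H$ be its
average over all translations of the torus. By Parseval's identity $H$ has a Lipschitz constant of the
required form. Both $\bP$ and $\bQ_\eta$ are translation invariant, so $F$ and $H$ have the same
expectations. The iterated limit in \eqref{transfer} is then the expectation of $F$ for the announced
Gaussian field. Since $H$ is bounded, $\langle F\rangle$ converges to it.
This proves Theorem \ref{thmlimit}. \qed

For $\mu<0$ the quartic action has a constant stationary point, on which Landau--Ginzburg theory is based.
Its zero mode has the sub-extensive occupation $|\mu|N^{r-1}/g$. For $r\ge4$ the following bound excludes
even such a small condensate in the massive phase.

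\begin{prop}\label{propmode}
In the quartic model, if $m>0$, then $\max_p\langle|T_p|^2\rangle=O(N^2)$ as $L\to\infty$.
\end{prop}
\prf
The existence argument of Lemma \ref{lemmamel}, with $\nu_L$ in place of $\nu$, gives a positive
1-Lipschitz solution $f_L=s+\mu+g\rho_L$ on the spectrum of $\epsilon$. Let $\tilde\rho$ be the marginal
computed from $f$ and $\nu_L$. Since $m>0$, it tends to $\rho$ uniformly. As in \eqref{monotone},
$\int(f_L-f)(\rho_L-\tilde\rho)\,d\nu_L\le0$, while $f_L-f=g(\rho_L-\rho)$. Hence
$\|f_L-f\|_{L^2(\nu_L)}\le g\|\tilde\rho-\rho\|_\infty\to0$, and the Lipschitz property gives
$f_L\ge m/2$ for large $L$.

Now write \eqref{complete} with $f_L$ and $\rho_L$, and take $\eta=0$. For the Gaussian measure $\bQ$ so obtained
we have $\bE M_c=\rho_L$ exactly, and $\bE B=\frac g2\bE Q=O(N^{1-n})$. By Jensen's inequality
$d\bP/d\bQ\le e^{O(N^2)}$. Since $\bE\,e^{m|T_p|^2/2}\le2$, we get
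$\langle e^{m|T_p|^2/2}\rangle\le e^{O(N^2)}$, and the result follows.
\qed

\subsection{Flow Bounds and Mass Gap}

As long as the mass is not felt, the running coupling obeys two inequalities. They hold for every
$D$ and every $W$, with no smallness assumption.

\begin{lemma}\label{lemmaflow}
If $u(s)\ge m$, then
\begin{equation}\label{flow}
y(s)\le4r^2,\qquad\qquad y(s/2)\ge2^{2-\alpha}\,y(s)\Bigl[1+\frac{y(s)}{16r^3}\Bigr].
\end{equation}
\end{lemma}
\prf
The cube $\theta\le s$ has measure $s^\alpha$, and on it $A+U+u(s)\le2r\,u(s)$ by \eqref{cube}.
Restricting the integral in \eqref{sub} to this cube gives
\begin{equation}
w(s)\ge\frac{g\,s^\alpha}{4r^2u(s)^2}=\frac{w(s)\,y(s)}{4r^2},
\end{equation}
which is the first bound. Since $\Lambda$ is non-increasing, and $u(s/2)\le u(s)/2$ by convexity,
\begin{align}
w(s/2)-w(s)&\ge g\int_{\theta\le s}\frac{[u(s)-u(s/2)]\,d\nu^n}{(A+U)(A+U+u(s/2))(A+U+u(s))}\nonumber\\
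&\ge\frac{g\,s^\alpha}{16r^3u(s)^2}=\frac{w(s)\,y(s)}{16r^3}.
\end{align}
By \eqref{defy} this is the second bound.
\qed

Taking $s=1$ in the first bound shows that $g>4r^2$ implies $m>u(1)>0$. This is the last assertion of
Theorem \ref{thmpoint}.

We now prove Theorem \ref{thmgap}, so that $\alpha\le2$. Fix $s$, put $y_j=y(2^{-j}s)$, and let
$l\in\{0,1,\dots,\infty\}$ be the first $j$ for which $u(2^{-j}s)<m$. Lemma \ref{lemmaflow} applies
at every step $j<l$. If $\alpha<2$ it gives $2^{(2-\alpha)j}y_0\le y_j\le4r^2$ for $j<l$, hence
\begin{equation}
2^l\le2\max\bigl\{1,\,(4r^2/y_0)^{1/(2-\alpha)}\bigr\}.
\end{equation}
If $\alpha=2$ it gives, for $j<l$,
\begin{equation}
0<\frac1{y_{j+1}}\le\frac1{y_j}-\frac1{16r^3+y_j}\le\frac1{y_j}-\frac1{18r^3},
\end{equation}
hence $l\le18r^3/y_0$. In both cases $l$ is finite, so that $m>0$. By convexity
$m>u(2^{-l}s)\ge f'(0)\,2^{-l}s$, that is $s\xi^2\le2^l$. This proves \eqref{gap}. Analyticity of $\cF$
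follows from \eqref{free} and Lemma \ref{lemmamel}. Optimality is proved in the next subsection. \qed

The comparison with a vector model in dimension $D$ fails at this precise point. In the vector model the
self-energy is a constant, $w=1$, and a massless solution exists as soon as $D>2$. Here the tadpole
depends on the incoming momentum, and the infrared divergence of the bubble for $D\le4$ forbids such a solution.

\subsection{The Weak Coupling Branch}

From now on the model is quartic. We call a solution \emph{weak} if $w\le2$, and we put
\begin{equation}
\cI(m)=\int\frac{d\nu^n(t)}{(m+t_1+\dots+t_n)^2}\le\int_0^1\frac{\alpha\,\theta^{\alpha-1}d\theta}{(m+\theta)^2}.
\end{equation}

\begin{lemma}\label{lemmaweak}
Let $m\ge0$ satisfy $12\,r\,g\,\cI(m)\le1$. Then there is a $\mu$ for which the solution of \eqref{mel}
is weak and has $f(0)=m$.
\end{lemma}
\prf
Consider the continuous functions $w:(0,1]\to[1,2]$, with the uniform distance. Given such a $w$,
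put $u=s/w$, and let $\Phi(w)$ be the right hand side of \eqref{sub}. Since
$A+U\ge\frac12(m+t_1+\dots+t_n)$, we have $1\le\Phi(w)\le1+4g\,\cI(m)\le2$. If
$\|w-\tilde w\|_\infty=\delta\le1$, the ratio of the two integrands lies between $(1+\delta)^{-2}$ and
$(1+\delta)^2$. Hence $\|\Phi(w)-\Phi(\tilde w)\|_\infty\le12\,g\,\cI(m)\,\delta\le\delta/r$, and $\Phi$
has a fixed point. The function $f=m+u$ then solves \eqref{mel} with $\mu=m-gR(m)$.
\qed

For $D<4$ we have $\cI(m)\le O(1)m^{\alpha-2}$, and for $D=4$ we have $\cI(m)\le2\log(1+1/m)$. At small
$g$ the lemma therefore provides solutions with $m=O(1)g^{2/(4-D)}$, respectively $m=e^{-1/(O(1)g)}$.
They have $\xi^2\ge1/(2rm)$. This is the optimality claimed in Theorem \ref{thmgap}.

Let now $D>4$, so that $\cI(0)<\infty$, and let $12\,r\,g\,\cI(0)\le1$. There is then a weak solution
for every $m\ge0$. For two weak solutions, with bare masses $\mu$ and $\tilde\mu$,
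\begin{equation}
g\,|\rho(s)-\tilde\rho(s)|\le r\,g\,\|f-\tilde f\|_\infty\int G\,\tilde G\,d\nu^n
\le\tfrac13\|f-\tilde f\|_\infty .
\end{equation}
Since $f-\tilde f=\mu-\tilde\mu+g(\rho-\tilde\rho)$, we get
$\|f-\tilde f\|_\infty\le\frac32|\mu-\tilde\mu|$, and then
\begin{equation}\label{bilip}
|(m-\tilde m)-(\mu-\tilde\mu)|\le\tfrac12|\mu-\tilde\mu| .
\end{equation}
Let $\mu_c=-gR(0)$ be the bare mass of the weak solution with $m=0$. It satisfies
$-O(1)g\le\mu_c<0$. By \eqref{bilip} the map $m\mapsto\mu$ is an increasing bi-Lipschitz bijection from
$[0,\infty)$ onto $[\mu_c,\infty)$. This proves Theorem \ref{thmpoint}. It also shows that
\begin{equation}\label{weakiff}
\hbox{the solution is weak if and only if }\mu\ge\mu_c .
\end{equation}

\subsection{Virial Bound}

The next lemma is the heart of Theorem \ref{thmphase}. It concerns the function
\begin{equation}
E(s)=\frac{s^{a+1}}{u(s)}=s^aw(s).
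\end{equation}
In a range of scales where $u$ is nearly linear, $E$ grows as $s^a$. The lemma says that $E$ can
never grow to a value much larger than $E(1)$.

\begin{lemma}\label{lemmavirial}
Under \eqref{hyp} there is a constant $K_0$, depending only on $r$ and $k$, such that
for all $\mu$ and $g$
\begin{equation}\label{virial}
E(\tau)\le K_0\,[E(\sigma)+E(1)],\qquad 0<\sigma\le\tau\le1 .
\end{equation}
\end{lemma}
\prf
We take $x=u(s)$ as variable and denote derivatives in $x$ by dots. The melonic equation reads
$s=x+g[R(m)-R(m+x)]$, so that
\begin{equation}\label{derivs}
\dot s=1+g\int G^2(s,t)\,d\nu^n(t),\qquad \ddot s=-2g\int G^3(s,t)\,d\nu^n(t).
\end{equation}
By concavity the logarithmic slope $b=x\dot s/s$ lies in $(0,1]$.

Let $\Omega=[0,1]^r\setminus[0,\sigma]^r$. This region is symmetric and $G$ is bounded on it.
Since $G^2=G^3\sum_cf(s_c)$ and $u\le f$,
\begin{equation}\label{vir1}
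-\frac r2\int_\sigma^1x\,\ddot s\,d\nu=rg\int_{s_1>\sigma}u(s_1)\,G^3\,d\nu^r
\le rg\int_\Omega f(s_1)\,G^3\,d\nu^r=g\int_\Omega G^2\,d\nu^r .
\end{equation}
By \eqref{derivs} the part $s_1>\sigma$ of the last term is at most $\int_\sigma^1\dot s\,d\nu$. On the
rest of $\Omega$ one of the other variables exceeds $\sigma$, hence $G(s_1,t)\le2G(\sigma,t)$. That part is
therefore at most $4\sigma^a\dot s|_{s=\sigma}\le4E(\sigma)$.

We have $d\nu=a\,s^{a-1}\dot s\,dx$ and $s^{a-1}\dot s^2=b^2E/x$. Hence
$\int\dot s\,d\nu=a\int b^2E\,dx/x$, and an integration by parts gives
\begin{equation}
-\frac r2\int_\sigma^1x\,\ddot s\,d\nu
=\frac{ra}4\Bigl(\int_{u(\sigma)}^{u(1)}[1+(a-1)b]\,b^2E\,\frac{dx}x-\bigl[b^2E\bigr]_{s=\sigma}^{s=1}\Bigr).
\end{equation}
Inserting this in \eqref{vir1} we obtain
\begin{equation}\label{vir2}
\int_{u(\sigma)}^{u(1)}P(b)\,E\,\frac{dx}x\le\frac4aE(\sigma)+\frac r4E(1),\qquad
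P(b)=b^2\Bigl(\frac r4[1+(a-1)b]-1\Bigr).
\end{equation}

Put $\beta=(a+1)b$, so that $\dot E=(\beta-1)E/x$. We claim that under \eqref{hyp} there are
constants $c_0\ge0$ and $c_1>0$ such that
\begin{equation}\label{poly}
P(b)\ge c_0\,(\beta-1)+c_1\,(\beta-1)_+\qquad\hbox{for }0\le b\le1 .
\end{equation}
If $r\ge4$ and $ra>4$, then
\begin{equation}
P(b)=b^2\Bigl[\Bigl(\frac r4-1\Bigr)(1-b)+\Bigl(\frac{ra}4-1\Bigr)b\Bigr]\ge\Bigl(\frac{ra}4-1\Bigr)b^3 .
\end{equation}
As $\beta^3\ge(\beta-1)_+$, \eqref{poly} holds with $c_0=0$. If $r=3$ and $a>2$, then
\begin{equation}
4(a+1)^2P(b)=\beta^2(\beta-1)+\frac{2(a-2)}{a+1}\,\beta^3 ,
\end{equation}
and \eqref{poly} follows from $\beta^2(\beta-1)\ge\beta-1$.

By \eqref{poly} the integral in \eqref{vir2} is at least
\begin{equation}
\int_{u(\sigma)}^{u(1)}\bigl(c_0\dot E+c_1\dot E_+\bigr)dx\ge c_0[E(1)-E(\sigma)]+c_1[E(\tau)-E(\sigma)].
\end{equation}
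This gives \eqref{virial}.
\qed

\subsection{The Critical Phase}

We prove Theorem \ref{thmphase}. We need one more estimate, which bounds the contribution of the low
scales to \eqref{sub} by the running coupling.

\begin{lemma}\label{lemmalow}
For all $s,\theta_0\in(0,1]$,
\begin{equation}\label{low}
g\int_{\theta\le\theta_0}\frac{d\nu^n}{(A+U)(A+U+u(s))}
\le\alpha\,w(s)\int_0^{\theta_0}\frac{y(\theta)\,d\theta}{\max(\theta,s)} .
\end{equation}
\end{lemma}
\prf
By \eqref{cube} and \eqref{defy} the left hand side is at most
$\alpha\int_0^{\theta_0}y(\theta)[u(\theta)+u(s)]^{-1}d\theta$. By convexity of $u$ we have
$u(\theta)+u(s)\ge\max(\theta,s)/w(s)$.
\qed

Hypothesis \eqref{hyp} implies that $\zeta\equiv\alpha-2-a=(r-2)a-2$ is positive. By \eqref{defy},
\begin{equation}\label{yE}
y(s)=g\,s^\zeta E(s).
\end{equation}
We distinguish two cases, according to the behavior of $E$ at $0$.

\medskip
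\noindent\emph{First case: $\liminf_{s\to0}E(s)<\infty$.}
By Lemma \ref{lemmavirial} the function $E$ is bounded. By \eqref{yE} we can then choose $\theta_0$ such that
$\alpha\int_0^{\theta_0}y(\theta)\,d\theta/\theta\le1/2$. Equations \eqref{sub} and \eqref{low} give
\begin{equation}
w(s)\le1+\tfrac12w(s)+\frac g{u(\theta_0)^2}.
\end{equation}
Hence $w$ is bounded and $f'(0)>0$. It follows that $E(s)\to0$ as $s\to0$, so that \eqref{virial} improves to
\begin{equation}\label{Ebound}
E(s)\le K_0\,E(1)\qquad\hbox{for all }s .
\end{equation}

\medskip
\noindent\emph{Second case: $E(s)\to\infty$ as $s\to0$.}
Then $w$ is unbounded, so $f'(0)=0$, and $m=0$ by Lemma \ref{lemmamel}. By Lemma \ref{lemmaflow} we have
$y\le4r^2$ at all scales. It remains to bound $y$ from below. We shall show that a small value of $y$ would
be followed by a long range of scales on which $u$ is nearly linear, which Lemma \ref{lemmavirial} forbids.

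Choose $K>1$, and then $\delta>0$, depending only on $r$ and $k$, such that
\begin{equation}\label{choice}
K^a>4K_0,\qquad \alpha\Bigl[\frac{4r^2}K+4K(4K^2)^{\alpha-2}\delta\Bigr]\le\frac14 .
\end{equation}
Let $s$ be so small that $4K^2s\le1$ and $E(Ks)\ge E(1)$, and suppose that $y(s)\le\delta$.
Put $\sigma=Ks$ and $\tau=K^2s$. By \eqref{sub}, with $A=0$,
\begin{equation}\label{diffw}
w(\sigma)-w(\tau)=g\int\frac1{U\,(U+u(\sigma))}\;\frac{u(\tau)-u(\sigma)}{U+u(\tau)}\,d\nu^n .
\end{equation}
For $\theta>4\tau$ we have $U\ge4u(\tau)$, so the last fraction is at most $1/5$. This region contributes
at most $w(\sigma)/5$. For $\theta\le4\tau$ we bound the last fraction by 1 and use \eqref{low}.
Since $w$ is non-increasing, $y(\theta)\le(4K^2)^{\alpha-2}\delta$ for $s\le\theta\le4\tau$, while
$y(\theta)\le4r^2$ for $\theta\le s$. By \eqref{choice} this second region contributes at most
\begin{equation}
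\frac{\alpha\,w(\sigma)}\sigma\int_0^{4\tau}y(\theta)\,d\theta\le\frac{w(\sigma)}4 .
\end{equation}
Hence $w(\tau)\ge w(\sigma)/2$, and
\begin{equation}
E(\tau)\ge\tfrac12K^aE(\sigma)>2K_0E(\sigma)\ge K_0[E(\sigma)+E(1)].
\end{equation}
This contradicts \eqref{virial}. Therefore $\delta\le y(s)\le4r^2$ for all small $s$. Since
$u(s)=g\,s^{\alpha-1}/y(s)$, and $G^{-1}$ lies between $u(\max_cs_c)$ and $r\,u(\max_cs_c)$, we obtain
\eqref{anomalous}. This proves (i).

\medskip
For (ii) let $\mu_0\le\mu<\mu_c$. As $\mu<0$ we have $m\le g\rho(0)$, and $\rho(0)\le1/(rm)$ if $m>0$.
Hence $m\le\sqrt g$, and for small $g$
\begin{equation}
\frac1{E(1)}=f(1)-m\ge1+\mu_0-\sqrt g\ge\frac{1+\mu_0}2 .
\end{equation}
Suppose that we are in the first case. By \eqref{yE} and \eqref{Ebound},
\begin{equation}
\alpha\int_0^1y(\theta)\frac{d\theta}\theta\le\frac{2\alpha K_0}{\zeta(1+\mu_0)}\,g\le\frac12
\end{equation}
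for $g$ small enough. Then \eqref{sub} and \eqref{low}, with $\theta_0=1$, give $w\le1+w/2$. The solution
is weak, which contradicts \eqref{weakiff}. We are therefore in the second case, and
Theorem \ref{thmphase} is proved. \qed

\section{Conclusion}

In the quartic melonic tensor field theories, the growth of the coupling towards the infrared does
not lead to a phase transition when the model is renormalizable. It leads to a mass, which for $T^4_5$
is at least $e^{-O(1)/g}$ in units of the cutoff. The infrared fixed points found for such models in truncated
flows do not correspond to critical points of the thermodynamic limit of \eqref{action}. A transition does occur in the
non-renormalizable models. Under \eqref{hyp} the phase beyond it is neither massive nor condensed: the
running coupling stays between two positive constants down to zero momentum.

Our results have the following limits. The volume is sent to infinity at fixed cutoff, and continuum
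limits are controlled afterwards, through \eqref{gap}. We have not treated the opposite order of limits. Apart from
Proposition \ref{propmode} we say nothing about individual modes with occupation $o(N^r)$.
In the critical phase we prove the exponent, but not that $y(s)$ has a limit. For the six pairs excluded by
\eqref{hyp} we prove that the transition exists, but we do not identify the phase beyond it.

The models to consider next are those with a closure constraint, with additional local
directions, or with non-convex or non-melonic potentials. None of them is covered here.
Theorem \ref{thmgap} shows that a renormalizable realization of geometrogenesis must use some ingredient
which the action \eqref{action} does not contain.

\end{document}
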